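\documentclass[11pt, a4paper]{amsart}

\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\charr}{\mathrm{char}\,}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\rk}{\mathrm{rk}\,}
\newcommand{\Pic}{\mathrm{Pic}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem*{ques*}{Question}
\theoremstyle{remark}
\newtheorem{example}[theorem]{\bf Example}
\numberwithin{equation}{section}

\begin{document}
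\title[Slope inequality without semi-positivity]{The slope inequality over surfaces without semi-positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f: X \to Y$ be a flat family of curves of genus $g \ge 2$ over a smooth surface. T.~Zhang bounded $K_{X/Y}^3$ from below by a multiple of $\ch_2(f_*\omega_{X/Y})$, assuming that $f$ is relatively minimal and Cohen--Macaulay and, in characteristic $p>0$, that $f_*\omega_{X/Y}$ is semi-positive. We prove a slope inequality for the volume of $K_{X/Y}$ which needs none of these three assumptions. We obtain the optimal constant in every characteristic when $f$ is cohomologically flat, for instance when its fibers are reduced, and for all $f$ when the characteristic is zero or larger than $2g$. In the remaining cases we lose at most a factor $1-p^{-2}$. We also prove a version for non-flat fibrations.
\end{abstract}

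\maketitle

\section{Introduction}

A relatively minimal surface fibration $f: X \to Y$ with smooth general fiber of genus $g \ge 2$ satisfies the slope inequality
$$
K_{X/Y}^2 \ge \frac{4g-4}{g} \deg f_*\omega_{X/Y}
$$
of Cornalba--Harris \cite{CH} and Xiao \cite{Xiao}. It remains true in positive characteristic (see \cite{Mor, YZ} and \cite[\S 9]{Z1}), although $f_*\omega_{X/Y}$ may then have a quotient of negative degree, as Moret-Bailly \cite{MB} discovered.

Zhang \cite{Z1} found the analogue over a smooth surface $Y$. He proved that
\begin{equation} \label{zhang}
K_{X/Y}^3 \ge \frac{12g-12}{g+1}\, \ch_2(f_*\omega_{X/Y})
\end{equation}
when $X$ is normal, $f$ is flat and Cohen--Macaulay, $K_{X/Y}$ is nef and, in positive characteristic, $f_*\omega_{X/Y}$ is semi-positive. In \cite{Z2} he extended \eqref{zhang} in characteristic zero to certain bases of higher dimension, including abelian varieties. Slope inequalities in characteristic zero are also among the applications of Sun's work \cite{Sun} on Frobenius type positivity. In the literature known to us, \eqref{zhang} is still the best general result over surfaces. The comparison with fibered surfaces raises the following question.

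\begin{ques*}
Does the slope inequality over surfaces hold when $f_*\omega_{X/Y}$ is not semi-positive? If so, with which constant?
\end{ques*}

\subsection{Main result}

We work over an algebraically closed field $k$.

\begin{defi} \label{fibration}
A \emph{fibration of genus $g$} is a surjective morphism $f: X \to Y$ from a normal projective $3$-fold with $\QQ$-Cartier canonical divisor to a smooth projective surface, whose generic fiber is a smooth and geometrically connected curve of genus $g$.
\end{defi}

We measure $K_{X/Y}$ by its volume, which equals $K_{X/Y}^3$ when $K_{X/Y}$ is nef. For $g \ge 2$, put
$$
c_g = \frac{12(g-1)(4g^2-2g+1)}{g(4g^2-1)}, \qquad \text{so that} \quad \frac{12g-12}{g+1} < c_g < \frac{12g-12}{g}.
$$

\begin{theorem} \label{main}
Let $f: X \to Y$ be a flat fibration of genus $g \ge 2$. Then
\begin{equation} \label{maininequality}
\vol(K_{X/Y}) \ge c_g\, \ch_2(f_*\omega_{X/Y})
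\end{equation}
in each of the following cases:
\begin{itemize}
\item[(1)] $\charr k = 0$ or $\charr k > 2g$;
\item[(2)] $h^0(\CO_{X_y}) = 1$ for every closed point $y \in Y$, as happens when all fibers are reduced;
\item[(3)] $f_*\omega_{X/Y}$ is semi-positive.
\end{itemize}
If $\charr k = p > 0$, then with no further assumption
\begin{equation} \label{weakinequality}
\vol(K_{X/Y}) \ge (1-p^{-2})\, c_g\, \ch_2(f_*\omega_{X/Y}).
\end{equation}
\end{theorem}

For every $g$ and every $k$, equality holds in \eqref{maininequality} for a Weierstrass family with $X$ smooth, integral fibers, and $K_{X/Y}$ nef and big (Example \ref{sharp}). Thus $c_g$ cannot be increased. The example in \cite{Z1} has slope $(12g-12)/g$. For the parallel problem on Albanese fibrations, this larger value was already excluded by examples in \cite{Z2}, based on a communication of Hu.

The constant in \eqref{weakinequality} exceeds the one in \eqref{zhang} as soon as $p^2 > 2g$. We do not know whether the factor $1-p^{-2}$ can always be dropped. The case left open is that in which $p \le 2g$, some fiber has $h^0(\CO_{X_y}) > 1$, and $f_*\omega_{X/Y}$ is not semi-positive.

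Case (2) comes from a statement which does not require flatness. Define the relative Euler characteristic of $f$ by
$$
\chi_f = \ch_2(R^1f_*\CO_X) - \ch_2(R^2f_*\CO_X).
$$

\begin{theorem} \label{mainchi}
Let $f: X \to Y$ be a fibration of genus $g \ge 2$ in any characteristic, not necessarily flat. If $R^1f_*\CO_X$ is torsion free, then
$$
\vol(K_{X/Y}) \ge c_g\, \chi_f.
$$
\end{theorem}

The assumption is the analogue of the absence of wild fibers on a fibered surface. When $X$ is smooth, Grothendieck--Riemann--Roch gives $\chi_f = \frac{1}{24} K_{X/Y} \cdot c_2(\Omega_{X/Y})$.

\subsection{Idea of the proof}

We follow the framework of \cite{Z1}. In characteristic $p$ we count sections of the Frobenius pullbacks $F^{e*}\CE$ of $\CE = f_*\omega_{X/Y}$, and we reach characteristic zero by reduction mod $p$. Semi-positivity is used in \cite{Z1} to show that $h^2(F^{e*}\CE)$ is negligible. Here we allow this term to be large, and we compensate for it.

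\subsubsection*{Step 1: A convex body}
We attach to $K_{X/Y}$ an Okounkov body \cite{LM}. Its slices give a concave sequence $x_0 \ge \dots \ge x_{g-1}$, which bounds $\vol(K_{X/Y})$ from below. By Clifford's theorem, used as in \cite{Xiao, Z1}, the same sequence bounds $h^0(F^{e*}\CE)$ from above. The essential estimate is $x_{g-1} \ge x_0/(2g-1)$. We prove it with the trace of the relative Frobenius morphism, a tool taken from the work of Patakfalvi \cite{Pat} and Ejiri \cite{Ejiri}, and an iteration modeled on Viehweg's proof of weak positivity \cite{Vie}. This is what replaces the nefness of $K_{X/Y}$.

\subsubsection*{Step 2: The Picard scheme}
The inequality $h^1(\CO) - h^2(\CO) \le \dim \Pic$ is classical (see \cite[Lecture 27]{Mum}, and \cite{XZ} for an application to $3$-folds). We apply it to the Frobenius base changes of $X$. These need not be normal, but if $R^1f_*\CO_X$ is torsion free, their Picard schemes have bounded dimension. In case (2), this says that $h^2(F^{e*}\CE)$ is asymptotically at most $h^1(F^{e*}\CE)$, which has the opposite sign in the Riemann--Roch formula.

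\subsubsection*{Step 3: Exact differentials}
For an arbitrary flat $f$, we bound the number of sections of $F^{e*}\CE^\vee$ by turning classes killed by Frobenius into differential forms. Such sections also lower the rank of the subsheaf generated by $H^0(F^{e*}\CE)$. When $p > 2g$, the estimate of Step 1 shows that this gain outweighs the loss.

\subsection{Structure of the paper}
Section 2 fixes the notation and proves a numerical lemma. Sections 3, 4 and 5 carry out the three steps. Section 6 contains the proofs of the two theorems and two examples.

\section{Preliminaries}

\subsection{Conventions}
Let $f: X \to Y$ be a fibration of genus $g \ge 2$. We write
$$
K = K_{X/Y}, \qquad \CE = f_*\omega_{X/Y}, \qquad d = 2g-2,
$$
and we fix a dense open subset $Y^\circ \subset Y$ over which $f$ is smooth. We have $f_*\CO_X = \CO_Y$, and $\CE$ is torsion free of rank $g$. Our statements are unaffected by enlarging $k$, so we take $k$ uncountable, as in \cite{LM}. Semi-positive means nef, and $|\cdot|$ applied to a convex set is its Lebesgue measure.

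If $f$ is flat, then $\CE$ is reflexive, hence locally free. A normal $3$-fold is Cohen--Macaulay outside a finite set. Relative duality outside the image of this set, together with reflexivity, then gives
\begin{equation} \label{duality}
\CE = (R^1f_*\CO_X)^\vee.
\end{equation}

\subsection{Frobenius base change}
Suppose that $\charr k = p > 0$. We always write $q = p^e$, and constants implied by $O(q)$ are independent of $e$. Let $F$ be the absolute Frobenius morphism of $Y$, which is finite and flat. Let $X_e = X \times_{Y, F^e} Y$, with projections $\pi: X_e \to X$ and $f_e: X_e \to Y$. Let $\varphi: X \to X_e$ be the relative Frobenius morphism, so that $f_e \varphi = f$ and $\pi \varphi$ is the $e$-th absolute Frobenius morphism of $X$.

The scheme $X_e$ is integral, since $\pi$ is a finite flat homeomorphism and the generic fiber of $f_e$ is smooth. The relative dualizing sheaf of $\pi$ is $f_e^*\omega_Y^{1-q}$. Hence the dualizing sheaf of $X_e$ satisfies
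\begin{equation} \label{omegae}
\omega_{X_e} = \pi^*\omega_{X/Y} \otimes f_e^*\omega_Y, \qquad f_{e*}\omega_{X_e} = F^{e*}\CE \otimes \omega_Y.
\end{equation}

\begin{lemma} \label{rr}
For a coherent sheaf $\CF$ and a line bundle $\CL$ on $Y$, we have $\chi(F^{e*}\CF \otimes \CL) = q^2 \ch_2(\CF) + O(q)$. Moreover,
$$
h^0(F^{e*}\CE \otimes \omega_Y) \le h^0(F^{e*}\CE) + O(q).
$$
\end{lemma}

\begin{proof}
The first assertion is Riemann--Roch, as $F^{e*}$ is exact and multiplies $\ch_i$ by $q^i$. For the second, choose a smooth curve $B \subset Y$ along which $\CE$ is locally free, such that $\omega_Y$ embeds in $\CO_Y(B)$. The difference of the two dimensions is at most $h^0(F^{e*}\CE \otimes \CO_B(B))$. Filtering $\CE|_B$ by line bundles, we see that this is $O(q)$.
\end{proof}

\subsection{Initial terms} \label{initial}
Fix a closed point $y \in Y^\circ$ and local parameters $t_1, t_2$ at $y$, and put $C = X_y$. Let $\CF$ be a torsion free sheaf on $Y$ which is locally free at $y$. In a local frame, a nonzero section $s$ is a vector valued power series in $t_1, t_2$. Let $v(s) \in \ZZ_{\ge 0}^2$ be the lexicographically least exponent that occurs, and let $\ini(s) \in \CF \otimes k(y)$ be its coefficient. Neither depends on the frame. For a subspace $W \subset H^0(\CF)$, define the vector spaces
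$$
\ini_a W = \{ \ini(s) : 0 \ne s \in W,\ v(s) = a \} \cup \{0\}.
$$
Let $\rk W$ be the rank of the subsheaf generated by $W$. Sections with linearly independent initial terms are linearly independent over $\CO_{Y,y}$, as one sees from the lowest term of a relation. Therefore
\begin{equation} \label{count}
\dim W = \sum_a \dim \ini_a W, \qquad \dim \ini_a W \le \rk W.
\end{equation}
If $\Theta$ is an $\CO_Y$-linear map between two such sheaves, and its fiber $\Theta_y$ at $y$ does not kill $\ini(s)$, then
\begin{equation} \label{functorial}
v(\Theta s) = v(s), \qquad \ini(\Theta s) = \Theta_y(\ini(s)).
\end{equation}

\subsection{A numerical lemma}

\begin{lemma} \label{numerical}
Let $x_0 \ge \dots \ge x_{g-1} \ge 0$ be a concave sequence with $(2g-1)x_{g-1} \ge x_0$. Then
$$
Q(x) := 4\sum_{i=0}^{g-2} (x_i^2 + x_ix_{i+1} + x_{i+1}^2) - c_g \sum_{i=0}^{g-1} x_i^2 \ge 0.
$$
\end{lemma}

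\begin{proof}
Put $N = g-1$. Write $x_i = l_i + \psi_i$, where $l_i = u + (N-2i)w$ is the arithmetic progression with $l_0 = x_0$ and $l_N = x_N$. The assumptions give $u \ge gw \ge 0$. A direct computation yields
$$
Q(l) = 4N(3u^2 + N^2w^2) - c_g\Big(gu^2 + \frac{g(g^2-1)}{3}w^2\Big) = (12N - gc_g)(u^2 - g^2w^2) \ge 0.
$$
The sequence $\psi$ is concave and non-negative, with $\psi_0 = \psi_N = 0$. We may assume that $\psi \ne 0$. Let $M = \psi_j$ be its maximum, so $0 < j < N$, and put $D = x_0 - x_N$. From the identity
$$
Q(x) = (12-c_g)\sum x_i^2 - 6(x_0^2 + x_N^2) - 2\sum (x_i - x_{i+1})^2
$$
and the inequality $12 - c_g > 12/g$, we get
$$
Q(x) - Q(l) \ge \frac{24}{g} \sum l_i\psi_i - 2\sum (\psi_i - \psi_{i+1})^2.
$$
Summation by parts gives
$$
\sum (\psi_i - \psi_{i+1})^2 = \sum_{i=1}^{N-1} \psi_i (2x_i - x_{i-1} - x_{i+1}) \le M\big((x_{N-1} - x_N) - (x_0 - x_1)\big) \le MD.
$$
On the other hand, $l_i \ge D(1 - i/N)$, and concavity bounds $\psi_i$ from below:
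$$
\sum l_i \psi_i \ge MD \sum_{i=0}^N \Big(1 - \frac iN\Big) \min\Big\{\frac ij, \frac{N-i}{N-j}\Big\} = \frac{2N-j}{6}MD \ge \frac g6 MD.
$$
Thus $Q(x) - Q(l) \ge 2MD \ge 0$.
\end{proof}

\section{The convex body of the relative canonical divisor}

In Sections 3--5 we assume that $\charr k = p > 0$.

\subsection{Set up}
Fix an effective very ample divisor $H$ on $Y$ not containing $y$, and a point $o \in C$. For $m \ge 1$ and $n \ge 0$, put
$$
R_{m,n} = H^0(X, mK + nf^*H) = H^0(Y, f_*\CO_X(mK) \otimes \CO_Y(nH)).
$$
The sheaf on the right is locally free at $y$, with fiber $H^0(C, mK_C)$. For $0 \ne s \in R_{m,n}$, put
$$
\nu(s) = (v(s), \mathrm{ord}_o\, \ini(s)) \in \ZZ^3.
$$
This is the valuation of \cite{LM} for the flag given near $o$ by $X \supset \{t_1 = 0\} \supset C \ni o$. Under multiplication of sections, $\nu$ is additive and $\ini$ is multiplicative. Hence the closure $\Sigma \subset \RR^3 \times [0,d]$ of the set of all points $(n, \nu(s))/m$ is convex. We define
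$$
\Delta = \{ \beta \in \RR^3 : (0, \beta) \in \Sigma \}
$$
and, for $0 \le t \le d$,
$$
\Delta_t = \{ \alpha \in \RR^2 : (\alpha, b), (\alpha, b+t) \in \Delta \text{ for some } b \in \RR \}.
$$

\begin{lemma} \label{volume}
The set $\Delta$ is compact, and $\vol(K) \ge 6|\Delta| = 6\int_0^d |\Delta_t|\, dt$.
\end{lemma}

\begin{proof}
We may assume that $\Delta \neq \emptyset$, so that $K$ is pseudo-effective. Choose an ample divisor $A \ge f^*H$ not containing $o$, and a rational $\varepsilon > 0$. If $0 \ne s \in R_{m,n}$ and $n \le \varepsilon m$, then for $j$ sufficiently divisible, $s^j$ defines a section of $jm(K + \varepsilon A)$ with valuation $j\nu(s)$. So $\Delta$ lies in the Okounkov body of the big divisor $K + \varepsilon A$. That body is compact and has measure $\vol(K + \varepsilon A)/6$ by \cite[Theorem 2.3]{LM}. Let $\varepsilon \to 0$ and use the continuity of the volume. The last equality is Fubini's theorem.
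\end{proof}

\subsection{Linear systems on the fiber}
For a triple $\tau = (m, n, a)$ with $m \ge 1$, $n \ge 0$ and $a \in \ZZ_{\ge 0}^2$, write
$$
I(\tau) = \ini_a R_{m,n} \subset H^0(C, mK_C), \qquad [\tau] = \frac{(n,a)}{m} \in \RR^3.
$$
Then $I(\tau) I(\tau') \subset I(\tau + \tau')$. We call $\tau$ \emph{effective} if $I(\tau) \ne 0$, and \emph{free} if moreover $I(\tau)$ has no base point.

\begin{lemma} \label{pencil}
Let $\tau = (m,n,a)$ be effective, and let $Z$ be the fixed divisor of $I(\tau)$. For each $m_0 \ge m+2$, each sufficiently large $n_0$, and all $j \ge 0$,
$$
I(j\tau + (m_0, n_0, 0)) \supset H^0(C, (jm + m_0)K_C - jZ).
$$
\end{lemma}

\begin{proof}
For $j = 0$ it suffices that $f_*\CO_X(m_0K) \otimes \CO_Y(n_0H)$ be globally generated. Put $M = mK_C - Z$ and $N_j = m_0K_C + jM$. Two general elements of $I(\tau)$ generate $\CO_C(M)$, and give an exact sequence
$$
0 \to \CO_C(N_j - M) \to \CO_C(N_j)^{\oplus 2} \to \CO_C(N_{j+1}) \to 0.
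$$
Since $\deg(N_j - M) \ge 2d$, the first term has no $H^1$. So $I(\tau) \otimes H^0(N_j) \to H^0(N_{j+1})$ is surjective, and we conclude by induction on $j$.
\end{proof}

\begin{lemma} \label{moving}
Let $\tau_i = (m_i, n_i, a_i)$ be effective triples such that the moving part of $I(\tau_i)$ has degree at least $tm_i$. If $[\tau_i] \to (0, \alpha)$, then $\alpha \in \Delta_t$.
\end{lemma}

\begin{proof}
Fix one of the triples, say $\tau = (m,n,a)$. By Lemma \ref{pencil} and Riemann--Roch, $I(j\tau + (m_0,n_0,0))$ has dimension at least $jtm + 1$. So it contains two elements whose orders at $o$ differ by at least $jtm$. Letting $j \to \infty$, we find that $\Sigma$ contains a segment $\{[\tau]\} \times [b, b+t]$ with $0 \le b \le d$. As $\Sigma$ is closed, the same holds with $(0,\alpha)$ in place of $[\tau]$.
\end{proof}

\subsection{The relative trace}

\begin{lemma} \label{trace}
There is an $\CO_Y$-linear map $\Theta: f_*\CO_X((q+1)K) \to f_*\CO_X(2qK)$ with the following property. If $\sigma \in H^0(C, (q+1)K_C)$ vanishes to order exactly $q-1$ at a point $P \in C$, then $\Theta_y(\sigma)$ does not vanish at $P$.
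\end{lemma}

\begin{proof}
By \eqref{omegae}, the trace $\varphi_*\omega_X \to \omega_{X_e}$ of the finite morphism $\varphi$ gives a map $T: \varphi_*\omega_{X/Y} \to \pi^*\omega_{X/Y}$. Over the smooth locus of $X$, tensor $T$ with $\pi^*\omega_{X/Y}$ and compose with pullback by $\varphi$:
$$
\varphi_*\omega_{X/Y}^{q+1} \to \pi^*\omega_{X/Y}^{2} \to \varphi_*\omega_{X/Y}^{2q}.
$$
Since $X$ is normal, the composite extends to $\varphi_*\CO_X((q+1)K) \to \varphi_*\CO_X(2qK)$. Its direct image under $f_e$ is $\Theta$.

Let $t_1, t_2, z$ be local parameters of $X$ at $P$. Near $P$, the module $\varphi_*\CO_X$ is free over $\CO_{X_e}$ with basis $1, z, \dots, z^{q-1}$. Its dual is generated over $\varphi_*\CO_X$ by the map which extracts the coefficient of $z^{q-1}$. By duality for $\varphi$, it is also generated by $T$, once $\omega_{X/Y}$ is trivialized. So $T$ is multiplication by a unit followed by that map. Modulo $(t_1, t_2, z^q)$, a local lift of $\sigma$ is a nonzero multiple of $z^{q-1}$. Hence its image is nonzero at $P$.
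\end{proof}

\begin{prop} \label{key}
We have $\frac{1}{2g-1}\Delta_0 \subset \Delta_d$.
\end{prop}

\begin{proof}
Let $\Gamma \subset \RR^3$ be the closure of the set of $[\tau]$ with $\tau$ free. It is non-empty, since $(1,n,0)$ is free for large $n$. We claim that
\begin{equation} \label{contraction}
\frac{1}{2d}[\tau'] + \frac{d-1}{2d}[\tau] \in \Gamma
\end{equation}
whenever $\tau' = (m',n',a')$ is effective and $\tau = (m,n,a)$ is free.

Choose $0 \ne \sigma' \in I(\tau')$. For $q$ large, define integers $j'$, $j$ and $m_0$ by
$$
j' = \Big\lfloor \frac{q-1}{dm'} \Big\rfloor, \qquad q + 1 = j'm' + jm + m_0, \qquad m+2 \le m_0 \le 2m+1.
$$
Fix $n_0$ such that Lemma \ref{pencil} applies to $\tau$ for all $m_0$ in this range. Write
$$
\tau'' = j'\tau' + j\tau + (m_0,n_0,0) = (q+1, n'', a''), \qquad D = j' \,\mathrm{div}(\sigma').
$$
Then $\deg D \le q-1$, and $I(\tau'')$ contains $H^0(C, (q+1)K_C - D)$.

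Given $P \in C$, let $D_P \ge D$ be obtained by raising the coefficient of $P$ to $q-1$. The divisor $(q+1)K_C - D_P$ has degree at least $(q+1)d - 2q + 2 \ge 2g$, so it is base point free. Therefore $I(\tau'')$ contains an element of order exactly $q-1$ at $P$. By Lemma \ref{trace} and \eqref{functorial}, $P$ is not a base point of $I(2q, n'', a'')$. Thus $(2q, n'', a'')$ is free. As $q \to \infty$, we have $j'm'/q \to 1/d$ and $jm/q \to (d-1)/d$. This proves \eqref{contraction}.

Now let $\alpha \in \Delta_0$. Then $(0,\alpha)$ is a limit of points $[\tau']$ with $\tau'$ effective. By \eqref{contraction}, the contraction
$$
w \mapsto \frac{1}{2d}(0,\alpha) + \frac{d-1}{2d} w
$$
preserves $\Gamma$. So its fixed point $(0,\alpha)/(d+1)$ lies in $\Gamma$. Lemma \ref{moving} with $t = d$ completes the proof.
\end{proof}

\subsection{Main estimate}
For $0 \le i \le g-1$, put $x_i = |\Delta_{2i}|^{1/2}$.

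\begin{theorem} \label{body}
The following statements hold.
\begin{itemize}
\item[(1)] $x_0 \ge \dots \ge x_{g-1} \ge x_0/(2g-1)$.
\item[(2)] $\vol(K) \ge c_g (x_0^2 + \dots + x_{g-1}^2)$.
\item[(3)] Let $0 \le \rho \le g$. Uniformly for all subspaces $W \subset H^0(F^{e*}\CE)$ with $\rk W \le \rho$, we have
$$
\dim W \le q^2 \sum_{i < \rho} x_i^2 + O(q).
$$
\end{itemize}
\end{theorem}

\begin{proof}
The sets $\Delta_t$ decrease with $t$, so (1) follows from Proposition \ref{key}.

For (2), we may assume that $\Delta \ne \emptyset$. Then every $\Delta_t$ is non-empty by Proposition \ref{key}. Convexity of $\Delta$ gives $(1-\lambda)\Delta_s + \lambda\Delta_t \subset \Delta_{(1-\lambda)s + \lambda t}$ for $0 \le \lambda \le 1$. By the Brunn--Minkowski inequality, $|\Delta_t|^{1/2}$ is concave on $[0,d]$. Comparing it with its linear interpolation on each interval $[2i, 2i+2]$, we deduce from Lemma \ref{volume} that
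$$
\vol(K) \ge 4\sum_{i=0}^{g-2}(x_i^2 + x_ix_{i+1} + x_{i+1}^2).
$$
Now apply Lemma \ref{numerical}.

For (3), consider the map $F^{e*}\CE \to f_*\CO_X(qK)$ given by $h \otimes s \mapsto hs^q$. Its fiber at $y$ is injective, with image $\{\eta^q : \eta \in H^0(K_C)\}$. Suppose that $\dim \ini_a W > i$. By \eqref{functorial}, $I(q,0,a)$ contains the $q$-th powers of all elements of a subspace $V \subset H^0(K_C)$ of dimension $i+1$. By Clifford's theorem, the moving part of $V$ has degree at least $2i$. So the moving part of $I(q,0,a)$ has degree at least $2iq$, and Lemma \ref{moving} gives $a/q \in \Delta_{2i}$. By \eqref{count},
$$
\dim W \le \sum_{i<\rho} \#(q\Delta_{2i} \cap \ZZ^2).
$$
Each $\Delta_{2i}$ is compact and convex, so the $i$-th term is $q^2x_i^2 + O(q)$.
\end{proof}

\section{The Picard scheme of a Frobenius base change}

\begin{prop} \label{picard}
Suppose that $R^1f_*\CO_X$ is torsion free. Then for every $e$,
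$$
h^1(\CO_{X_e}) - h^2(\CO_{X_e}) \le \dim \Pic^0(X_e) \le g + h^1(\CO_Y).
$$
\end{prop}

\begin{proof}
The Picard scheme exists because $X_e$ is integral and projective. Deformations of $\CO_{X_e}$ have tangent space $H^1(\CO_{X_e})$ and obstructions in $H^2(\CO_{X_e})$. This gives the first inequality; see \cite[Proposition 2.A.11]{HL}.

Let $G$ be the reduced identity component of the kernel of the restriction map $\Pic^0(X_e) \to \Pic^0(f_e^{-1}(y))$. It is a smooth connected algebraic group, and $\dim \Pic^0(X_e) \le \dim G + g$. Let $J \to Y^\circ$ be the relative Jacobian of $f_e$. Restriction to fibers defines a homomorphism
$$
\gamma: G \times Y^\circ \to J
$$
of group schemes over $Y^\circ$, which is zero over $y$.

We show that $\gamma = 0$. By Chevalley's theorem, $G$ is an extension of an abelian variety $G_1$ by a smooth connected affine group $G_0$. Every homomorphism from $G_0$ to an abelian variety is zero. So $\gamma$ vanishes on the reduced scheme $G_0 \times Y^\circ$, and factors through $G_1 \times Y^\circ$. A homomorphism of abelian schemes over a connected base which vanishes on one fiber is zero \cite[Corollary 6.2]{GIT}. Thus $\gamma = 0$.

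Passing to Lie algebras, we see that $\mathrm{Lie}\, G \subset H^1(\CO_{X_e})$ maps to zero in $H^0(Y^\circ, R^1f_{e*}\CO_{X_e})$. Since $F$ is flat, $R^1f_{e*}\CO_{X_e} = F^{e*}R^1f_*\CO_X$ is torsion free. Hence $\mathrm{Lie}\, G$ maps to zero in $H^0(Y, R^1f_{e*}\CO_{X_e})$. As $f_{e*}\CO_{X_e} = \CO_Y$, the Leray spectral sequence gives $\mathrm{Lie}\, G \subset H^1(\CO_Y)$.
\end{proof}

\begin{prop} \label{chi}
If $R^1f_*\CO_X$ is torsion free, then $\chi_f \le x_0^2 + \dots + x_{g-1}^2$.
\end{prop}

\begin{proof}
By flat base change and Lemma \ref{rr}, we have $-\chi(\CO_{X_e}) = q^2\chi_f + O(q)$. By Proposition \ref{picard},
$$
-\chi(\CO_{X_e}) \le h^3(\CO_{X_e}) + g + h^1(\CO_Y).
$$
Serre duality in top degree holds on any projective variety. With \eqref{omegae} and Lemma \ref{rr}, it gives
$$
h^3(\CO_{X_e}) = h^0(F^{e*}\CE \otimes \omega_Y) \le h^0(F^{e*}\CE) + O(q).
$$
Apply Theorem \ref{body} (3) with $\rho = g$, divide by $q^2$, and let $e \to \infty$.
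\end{proof}

\section{Sections of the dual Hodge bundle}

In this section $f$ is flat, and $R^1f_*\CO_X$ may have torsion.

\begin{lemma} \label{exact}
There is an $\CO_Y$-linear map $\Phi: F^*\CE^\vee \to \CE^\vee$ whose kernel embeds in $\CE$.
\end{lemma}

\begin{proof}
Frobenius induces a map $F^*R^1f_*\CO_X \to R^1f_*\CO_X$. By \eqref{duality}, its double dual is a map $\Phi: F^*\CE^\vee \to \CE^\vee$.

On the generic fiber $C_\eta$ we use the classical description of the kernel by locally exact forms (cf.\ \cite{Tango}). Represent an element $\xi$ of the kernel by a \v{C}ech cocycle $(\xi_{ij})$ with values in the subsheaf $k(Y) \cdot \CO_{C_\eta}^p$ of $\CO_{C_\eta}$. This subsheaf is the structure sheaf of the Frobenius twist of $C_\eta$, and also the kernel of the relative differential. Write $\xi_{ij} = h_i - h_j$ with $h_i$ sections of $\CO_{C_\eta}$. The forms $dh_i$ glue to a form $\delta(\xi)$ which depends only on $\xi$. If $\delta(\xi) = 0$, the $h_i$ lie in the same subsheaf, so $\xi = 0$. Thus $\delta$ is a linear injection, and it commutes with extensions of $k(Y)$.

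It remains to see that $\delta(\ker \Phi) \subset \CE$. As $\CE$ is locally free, we may check this over the local ring $A$ of a prime divisor of $Y$. By semi-stable reduction \cite{DM}, there is a discrete valuation ring $A'$ dominating $A$, in a finite extension of $k(Y)$, over which $C_\eta$ has a regular semi-stable model $X'$. The module $\Lambda = H^1(\CO_{X'})$ is free, with dual $H^0(\omega_{X'/A'})$. After blowing up closed points, which does not change $\Lambda$, the model $X'$ dominates $X \times_Y \mathrm{Spec}\, A'$. Since $\CE^\vee \otimes A$ is the quotient of $R^1f_*\CO_X \otimes A$ by its torsion, pullback and duality give inclusions of lattices
$$
\CE^\vee \otimes A' \subset \Lambda, \qquad H^0(\omega_{X'/A'}) \subset \CE \otimes A'.
$$
Let $\xi \in \ker \Phi \otimes A$. Then $\xi \in F^*\Lambda$, and its image in $\Lambda$ is zero because $\Lambda$ is torsion free. So the $\xi_{ij}$ and $h_i$ can be chosen regular on an affine cover of $X'$. The natural map $\Omega_{X'/A'} \to \omega_{X'/A'}$ shows that $\delta(\xi) \in H^0(\omega_{X'/A'})$. Hence $\delta(\xi)$ lies in $(\CE \otimes A') \cap (\CE \otimes k(Y)) = \CE \otimes A$.
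\end{proof}

\begin{prop} \label{dual}
There is an integer $0 \le r \le g$ such that
\begin{equation} \label{dualbound}
\ch_2(\CE) \le \sum_{i < g-r} x_i^2 + \frac{1}{p^2-1} \sum_{i < \min\{r,\, g-r\}} x_i^2.
\end{equation}
If $\CE$ is semi-positive, we may take $r = 0$.
\end{prop}

\begin{proof}
Let $W_e \subset H^0(F^{e*}\CE^\vee)$ be the space of sections vanishing at $y$. It has codimension at most $g$. Pulling back by $F$ shows that $\rk W_e$ is non-decreasing. Let $r$ be its eventual value, and take $e$ so large that $\rk W_e = r$.

The pairing of an element of $W_e$ with a section of $F^{e*}\CE$ is a global function vanishing at $y$, hence zero. So $\rk H^0(F^{e*}\CE) \le g-r$, and Theorem \ref{body} (3) gives
\begin{equation} \label{h0bound}
h^0(F^{e*}\CE) \le q^2\sum_{i<g-r} x_i^2 + O(q).
\end{equation}

The map $F^{e*}\Phi$ sends $W_{e+1}$ to $W_e$. By Lemma \ref{exact} and the flatness of $F$, the kernel of $W_{e+1} \to W_e$ embeds in $H^0(F^{e*}\CE)$, as a subspace of rank at most $\rho = \min\{r, g-r\}$. Theorem \ref{body} (3) now gives
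$$
\dim W_{e+1} - \dim W_e \le q^2\sum_{i<\rho}x_i^2 + O(q).
$$
Summing the geometric series, we obtain
\begin{equation} \label{h2bound}
h^0(F^{e*}\CE^\vee) \le \frac{q^2}{p^2-1}\sum_{i<\rho} x_i^2 + O(q).
\end{equation}
By Lemma \ref{rr} and Serre duality for $F^{e*}\CE \otimes \omega_Y$,
$$
q^2\ch_2(\CE) \le h^0(F^{e*}\CE) + h^0(F^{e*}\CE^\vee) + O(q).
$$
Together with \eqref{h0bound} and \eqref{h2bound}, this proves \eqref{dualbound}.

Finally, a nonzero element of $W_e$, restricted to a general very ample curve through $y$, gives a quotient line bundle of $F^{e*}\CE$ of negative degree on that curve. This is impossible if $\CE$ is semi-positive.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{mainchi}}

\subsection{Positive characteristic}
Put $S = x_0^2 + \dots + x_{g-1}^2$. By Theorem \ref{body} (2), we have $\vol(K) \ge c_gS$. Theorem \ref{mainchi} therefore follows from Proposition \ref{chi}.

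Now let $f$ be flat. Proposition \ref{dual} gives $\ch_2(\CE) \le \frac{p^2}{p^2-1}S$, which proves \eqref{weakinequality}. It remains to show that $\ch_2(\CE) \le S$ in the three cases of Theorem \ref{main}.

In case (1), we have $p^2 - 1 \ge (2g-1)^2$. By Theorem \ref{body} (1), the second term of \eqref{dualbound} is at most
$$
\frac{r x_0^2}{(2g-1)^2} \le r x_{g-1}^2 \le \sum_{i = g-r}^{g-1} x_i^2,
$$
as required. In case (2), $h^1(\CO_{X_y}) = g$ for all $y$. So $R^1f_*\CO_X$ is locally free, and $R^2f_*\CO_X = 0$. By \eqref{duality}, $\ch_2(\CE) = \chi_f$, and Proposition \ref{chi} applies. In case (3), use \eqref{dualbound} with $r = 0$. \qed

\subsection{Characteristic zero}
We may assume that $k = \CC$. Spread out $f$ over a finitely generated subring of $\CC$ in which $(2g)!$ is invertible. Denote by a subscript $z$ the geometric fiber over a closed point of its spectrum. By generic flatness and generic base change, after localizing the ring, every $f_z$ is a fibration of genus $g$ with the same $\ch_2(f_*\omega_{X/Y})$ and $\chi_f$ as $f$. We may also arrange that $f_z$ is flat if $f$ is, and that $R^1f_{z*}\CO_{X_z}$ is torsion free if $R^1f_*\CO_X$ is. Both theorems are known for $f_z$, whose characteristic exceeds $2g$. So it suffices to arrange, for a given $\varepsilon > 0$, that
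\begin{equation} \label{semicontinuity}
\vol(K_z) < \vol(K) + \varepsilon.
\end{equation}
This is a semi-continuity property of the volume (compare \cite{Jiao}). We include a proof.

Choose an ample $\QQ$-divisor $A_0$ such that $L = K + A_0$ is big and $\vol(L) < \vol(K) + \varepsilon$. We use Fujita approximation with the orthogonality estimate of \cite{BDPP}; see \cite[Theorems 11.4.4 and 11.4.21]{Laz}. These provide a projective birational morphism $\mu: X' \to X$ and a decomposition $\mu^*L \equiv A + D$ into $\QQ$-divisors, with $A$ ample and $D$ effective, such that $\vol(L) - A^3$ and $A^2D$ are arbitrarily small. In particular, we may assume that
$$
\frac{(A^2 \cdot \mu^*L)^3}{(A^3)^2} < \vol(K) + \varepsilon.
$$
Enlarge and localize the ring so that these data spread out, with $A_0$ and $A$ remaining ample. The cube root of the volume is superadditive on big classes in every characteristic \cite[Corollary 4.12]{LM}. For small $t > 0$, the class $A_z + t\mu_z^*L_z$ is ample, and hence
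$$
\big((A + t\mu^*L)^3\big)^{1/3} \ge (A^3)^{1/3} + t\, \vol(L_z)^{1/3}.
$$
Differentiating at $t = 0$ gives $\vol(L_z) \le (A^2 \cdot \mu^*L)^3/(A^3)^2$. Since $\vol(K_z) \le \vol(L_z)$, this proves \eqref{semicontinuity}. \qed

\subsection{Two examples}
The classical family of hyperelliptic curves with a marked Weierstrass point shows that $c_g$ is optimal in both theorems.

\begin{example} \label{sharp}
Let $k$ have any characteristic, and let $\CL$ be a very ample line bundle on a smooth surface $Y$. On the total space of $\CL^2 \oplus \CL^{2g+1}$, with tautological coordinates $u$ and $w$, consider the hypersurface
$$
w^2 + b(u)w = u^{2g+1} + \sum_{i=1}^{2g+1} a_iu^{2g+1-i}, \qquad b(u) = \sum_{j=0}^{g} b_ju^{g-j},
$$
where $a_i \in H^0(\CL^{2i})$ and $b_j \in H^0(\CL^{2j+1})$ are general. The terms $a_{2g+1}$, $a_{2g}u$ and $b_gw$ span the $1$-jets at every point of the total space. A dimension count therefore shows that the hypersurface and its general fiber over $Y$ are smooth.

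Adding the chart $u' = 1/u$, $w' = w/u^{g+1}$, we obtain a flat double cover $X$ of a $\PP^1$-bundle over $Y$. The added locus is a section $P = \{u' = w' = 0\}$. Along it $f: X \to Y$ is smooth, with fiber coordinate $w'$. So $X$ is smooth, and $\CO_P(P) = \CL^{-1}$. Each fiber is Cohen--Macaulay and each of its components meets $P$, so all fibers are integral.

The form $\eta = du/(2w + b(u))$ is a section of $\omega_{X/Y} \otimes f^*\CL^{1-2g}$ with divisor $(2g-2)P$. The forms $u^i\eta$ with $0 \le i < g$ give a basis on every fiber. Writing $L = f^*c_1(\CL)$, we get
$$
K = (2g-2)(P+L) + L, \qquad \CE = \CL \oplus \CL^3 \oplus \dots \oplus \CL^{2g-1}.
$$
The divisor $P+L$ is trivial on $P$. Hence it is nef, and $(P+L)^iL^{3-i} = c_1(\CL)^2$ for $1 \le i \le 3$. Thus $K$ is nef, and
$$
K^3 = \big((2g-1)^3 - 1\big)c_1(\CL)^2, \qquad \chi_f = \ch_2(\CE) = \frac{g(4g^2-1)}{6}c_1(\CL)^2.
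$$
The ratio of these numbers is $c_g$.
\end{example}

Semi-positivity can fail even when all other assumptions of \cite{Z1} hold and $\ch_2(\CE) > 0$.

\begin{example}
Let $p \ge 5$, and let $h: T \to \PP^1$ be Moret-Bailly's semi-stable fibration of genus two \cite{MB}, with $T$ smooth and $h_*\omega_{T/\PP^1}$ not semi-positive. Consider
$$
f_0 = h \times \mathrm{id}: X_0 = T \times \PP^1 \to Y = \PP^1 \times \PP^1.
$$
Let $M$ be ample on $X_0$, and let $X$ be the double cover of $X_0$ branched along a general member of $|2nM|$, with $n$ large. The branch divisor is smooth, is transversal to a general fiber, and contains no component of a fiber. So $X$ is smooth and $f: X \to Y$ is a flat fibration with reduced fibers. The divisor $K$ is the pullback of $K_{X_0/Y} + nM$, hence ample, and
$$
\CE = f_{0*}\omega_{X_0/Y} \oplus f_{0*}\omega_{X_0/Y}(nM).
$$
The first summand is not semi-positive, while $\ch_2(\CE) = n^3M^3/6 + O(n^2) > 0$ by Grothendieck--Riemann--Roch. Theorem \ref{main} (2) applies to $f$.
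\end{example}

\end{document}
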